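\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\title[A short proof of the operadic perturbation lemma]{A short proof of the perturbation lemma for algebras over operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Sq}{\mathcal{M}}
\newcommand{\ot}{\otimes}
\newcommand{\tf}{\mathbf{f}}
\newcommand{\tg}{\mathbf{g}}
\newcommand{\thh}{\mathbf{h}}
\newcommand{\tht}{\mathbf{t}}
\newcommand{\tx}{\mathbf{x}}
\newcommand{\ty}{\mathbf{y}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Berglund's perturbation lemma for algebras over operads and coalgebras over cooperads, valid over any commutative ring and for any pseudo-derivation. It rests on a one-line identity satisfied by every map that annihilates the homotopy of a contraction. Substitution into this identity yields first the Basic Perturbation Lemma and then the multiplicative properties of the perturbed maps.

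We also shorten the proof of the symmetric tensor trick, and we deduce the transfer theorem for $\Omega(\Co)$-algebras with its formulas for the structure, the inclusion, the projection and the homotopy.
\end{abstract}

\maketitle

\section{Introduction}

The Basic Perturbation Lemma \cite{Brown,Gugenheim} describes how a contraction of chain complexes responds to a change of differential. Its multiplicative refinement \cite{GLS,HK} (see also \cite{CL}) uses a notion of algebra homotopy that is not symmetric in the two arguments of a product. Berglund \cite{Berglund} overcame this limitation by means of \emph{thick maps} and \emph{pseudo-derivations}. He obtained a perturbation lemma and a tensor trick for algebras over any operad, and from them explicit transfer formulas for strong homotopy algebras. For recent uses of his results, see \cite{Getzler,Jiang}.

Our aim is to prove these theorems by a shorter route. The central part of the original proof \cite[\S4]{Berglund} introduces four module conditions and fourteen annihilation conditions and establishes equivalences between these and the pseudo-derivation identities. It then treats the perturbed homotopy and the perturbed morphisms by separate expansions, and it quotes the Basic Perturbation Lemma. We replace this with one observation and its mirror image. If a contraction $(f,g,h)$ is perturbed by $t$ to $(f',g',h')$, then for any map $\phi$
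\begin{equation}\label{eq:intro}
\phi h=0\quad\Longrightarrow\quad \phi=\phi g\,f'-\phi(d+t)\,h'.
\end{equation}
Four substitutions for $\phi$ prove the Basic Perturbation Lemma. The substitution $\phi=f'\ot f'$ then shows that the perturbed projection is a morphism, and $\phi=h'\ot h'$ gives the pseudo-derivation identity.

Some of the ingredients have precedents. Manetti \cite[Remark 3.7]{Manetti} characterizes $f'$ and $g'$ by a gauge fixing condition. This is essentially the case of \eqref{eq:intro} and its mirror image in which the last term vanishes; keeping that term is what lets us reach the homotopy. The idea of using vanishing conditions that survive perturbation appears in Real's work on semi-full algebra contractions \cite{Real}, where it controls the inclusion and the differential. Bandiera \cite{Bandiera} combines it with cumulants and Koszul brackets to reprove the $L_\infty$ case of the transfer theorem; for that case see also \cite{Huebschmann,Manetti}. The eight vanishing conditions that we use are among Berglund's fourteen, and he too computes the differential of $h\ot h$, for the unperturbed contraction. The definitions and theorems below are his, and the formal steps in Sections \ref{sec:operads} and \ref{sec:transfer} follow his paper. Our contribution is the argument in Sections \ref{sec:background}--\ref{sec:trick}. No result of \cite{Berglund} is assumed.

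\subsection*{Statements of results}
A \emph{contraction} of a chain complex $A$ onto a chain complex $B$ consists of chain maps $f\colon A\to B$ and $g\colon B\to A$ and a map $h\colon A\to A$ of degree $1$ with
\[
dh+hd=gf-1,\qquad fg=1,\qquad fh=0,\qquad hh=0,\qquad hg=0.
\]

\begin{definition}
A \emph{thick map} $\tx\colon A\to B$ is a family of maps $x_n\colon A^{\ot n}\to B^{\ot n}$, $n\geq0$, of a common degree. Thick maps are added, composed and differentiated level by level. We call $\tx$ \emph{symmetric} if each $x_n$ is $\Sigma_n$-equivariant. It is a \emph{morphism} if $x_{p+q}=x_p\ot x_q$ for all $p,q\geq 0$. When $A=B$, it is a \emph{derivation} if $x_{p+q}=x_p\ot1+1\ot x_q$ for all $p,q$, and a \emph{pseudo-derivation} if for all $p,q$
\begin{equation}\label{eq:pd}
(x_p\ot1-1\ot x_q)\,x_{p+q}\;=\;x_p\ot x_q\;=\;-\,x_{p+q}\,(x_p\ot1-1\ot x_q).
\end{equation}
A \emph{thick contraction} is a triple $(\tf,\tg,\thh)$ that is a contraction at every level. We call it \emph{multiplicative} if $\tf$ and $\tg$ are morphisms and $\thh$ is a pseudo-derivation.
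\end{definition}

For a symmetric sequence $\Sq$ and a symmetric thick map $\tx$, put
\[
\Sq[A]=\bigoplus_{n\geq0}\Sq(n)\ot_{\Sigma_n}A^{\ot n},\qquad
\Sq[\tx]=\bigoplus_{n\geq0}1\ot x_n .
\]
An algebra over an operad $\Op$ has a structure map $\gamma\colon\Op[A]\to A$, and a coalgebra over a cooperad $\Co$ has a structure map $\Delta\colon A\to\Co[A]$.

\begin{definition}
A symmetric thick map $\tx$ is a \emph{thick map of $\Op$-algebras} if $x_1\gamma=\gamma\,\Op[\tx]$. A \emph{contraction of $\Op$-algebras} is a multiplicative thick contraction made of such maps. A \emph{perturbation} of an $\Op$-algebra is such a map $\tht$ that is a derivation of degree $-1$ and satisfies $(d+\tht)^2=0$. For $\Co$-coalgebras the definitions are the same, with the condition $\Delta x_1=\Co[\tx]\Delta$.
\end{definition}

\begin{theorem}[Perturbation lemma]\label{thm:PL}
Let $(\tf,\tg,\thh)$ be a contraction of $\Op$-algebras from $A$ onto $B$, and let $\tht$ be a perturbation of $A$ such that $1-\tht\thh$ is invertible. Then the equations
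\[
\tf'=\tf+\tf'\tht\thh,\qquad \tg'=\tg+\thh\tht\tg',\qquad
\thh'=\thh+\thh'\tht\thh,\qquad \tht'=\tf\tht\tg'
\]
determine a perturbation $\tht'$ of $B$ and a contraction of $\Op$-algebras $(\tf',\tg',\thh')$ from $(A,d+t_1)$ onto $(B,d+t_1')$. The same holds for $\Co$-coalgebras.
\end{theorem}

The hypothesis holds whenever $\tht+\tht\thh\tht+\cdots$ converges. Indeed, the sum $\mathbf s$ satisfies $\mathbf s=\tht+\tht\thh\mathbf s=\tht+\mathbf s\thh\tht$, so $1+\mathbf s\thh$ is inverse to $1-\tht\thh$.

Given a contraction $(f,g,h)$, put $f_n=f^{\ot n}$ and $g_n=g^{\ot n}$. Call a thick map $\thh$ an \emph{admissible extension} of $h$ if $h_1=h$ and $(\tf,\tg,\thh)$ is a multiplicative thick contraction.

\begin{theorem}[Tensor trick]\label{thm:TT}
Let $(f,g,h)$ be a contraction of $A$ onto $B$.
\begin{enumerate}
\item The maps $h_n=\sum_{i+1+j=n}1^{\ot i}\ot h\ot(gf)^{\ot j}$ form an admissible extension of $h$. If $\QQ\subseteq\kk$, their averages $h_n^\Sigma=\frac1{n!}\sum_{\sigma\in\Sigma_n}\sigma^{-1}h_n\sigma$ form a symmetric admissible extension.
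\item Every symmetric admissible extension $\thh$ induces a contraction of $\Op$-algebras from $\Op[A]$ onto $\Op[B]$ whose first level is $(\Op[\tf],\Op[\tg],\Op[\thh])$. Likewise it induces a contraction of $\Co$-coalgebras from $\Co[A]$ onto $\Co[B]$.
\end{enumerate}
\end{theorem}

\subsection*{Application: Transfer theorem}
Let $\Co$ be a \emph{connected} cooperad, so that $\Co(0)=0$ and $\Co(1)=\kk$. The $n$th summand of $\Co[A]$ has \emph{weight} $n$. We use the standard description \cite{GJ,LV} of an algebra structure on $A$ over the cobar construction $\Omega(\Co)$: it is a weight decreasing coderivation $t$ of $\Co[A]$, of degree $-1$, with $(d+t)^2=0$. Being a coderivation means that the derivation $\tht$ with $t_1=t$ is a thick map of $\Co$-coalgebras.

\begin{theorem}[Transfer theorem, compact form]\label{thm:compact}
Let $(f,g,h)$ be a contraction of $A$ onto $B$, let $\thh$ be a symmetric admissible extension of $h$, and let $t$ be an $\Omega(\Co)$-algebra structure on $A$. Put $F=\Co[\tf]$, $G=\Co[\tg]$, $H=\Co[\thh]$ and
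\[
F'=\sum_{k\geq0}F(tH)^k,\quad G'=\sum_{k\geq0}(Ht)^kG,\quad
H'=\sum_{k\geq0}H(tH)^k,\quad t'=FtG'.
\]
Then $t'$ is an $\Omega(\Co)$-algebra structure on $B$. The maps $F',G',H'$ restrict to $f,g,h$ in weight one, and they are the first level of a contraction of $\Co$-coalgebras from $(\Co[A],d+t)$ onto $(\Co[B],d+t')$.
\end{theorem}

\subsection*{Expanded form of the transfer theorem}
Let $\epsilon\colon\Co[A]\to A$ be the projection onto weight one. For a map $X\colon\Co[A]\to\Co[B]$ and $\nu\in\Co(n)$, define $X^\nu\colon A^{\ot n}\to B$ by $X^\nu(a)=\epsilon X(\nu\ot a)$. We write $f^\nu,g^\nu,h^\nu$ for $(F')^\nu,(G')^\nu,(H')^\nu$. For $n\geq2$ the coproduct has the form
\begin{equation}\label{eq:coproduct}
\Delta(\nu)=\nu\circ1^{\ot n}+1\circ\nu+\sum_q\nu^q\circ(\nu^q_1\ot\dots\ot\nu^q_{r_q})\sigma_q,
\qquad 2\leq r_q<n.
\end{equation}
Let $\sum_i(\nu_i'\circ_{e_i}\nu_i'')\tau_i$ be the part of the last sum in which exactly one inner factor has arity greater than one. Here $u\circ_e v$ means that $v$ is inserted in the $e$th input of $u$ and $1$ in the others.

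\begin{theorem}[Transfer theorem, expanded form]\label{thm:expanded}
For $\nu\in\Co(n)$ with $n\geq2$ we have
\[
(t')^\nu=fP^\nu,\qquad g^\nu=hP^\nu,\qquad\text{where}\quad
P^\nu=t^\nu g^{\ot n}+\sum_q t^{\nu^q}(g^{\nu^q_1}\ot\dots\ot g^{\nu^q_{r_q}})\sigma_q,
\]
and, for $u=f$ and for $u=h$,
\[
u^\nu=(-1)^{|\nu|}\,u\,t^\nu h_n+\sum_i(-1)^{|\nu_i''|}(u^{\nu_i'}\circ_{e_i}t^{\nu_i''})\tau_i\,h_n .
\]
The maps $t'$ and $G'$ are the same for all choices of $\thh$, while $F'$ and $H'$ in general are not.
\end{theorem}

\subsection*{Outline of the paper}
Section \ref{sec:background} proves \eqref{eq:intro} and the Basic Perturbation Lemma. Section \ref{sec:thick} contains the main argument, and Section \ref{sec:trick} constructs the admissible extensions. Operads first appear in Section \ref{sec:operads}, which completes the proofs of Theorems \ref{thm:PL} and \ref{thm:TT}. Section \ref{sec:transfer} derives the transfer formulas, and Section \ref{sec:example} gives an example of their dependence on $\thh$.

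\subsection*{Conventions}
Complexes are unbounded, over a commutative ring $\kk$, with differentials $d$ of degree $-1$. Maps are homogeneous and need not commute with $d$. We put $\partial(x)=dx-(-1)^{|x|}xd$ and follow the Koszul rule $(x\ot y)(z\ot w)=(-1)^{|y||z|}xz\ot yw$. All statements and proofs apply also to non-symmetric operads and cooperads, once the group actions and the symmetry requirement on thick maps are omitted.

\section{Background on homological perturbation theory}\label{sec:background}

Fix a contraction $(f,g,h)$ of $A$ onto $B$ and a map $t\colon A\to A$ of degree $-1$. Put $D=d+t$, and assume that $D^2=0$ and that $1-th$ has an inverse $R$. Then $L=1+hRt$ is inverse to $1-ht$, and $Lh=hR$, $tL=Rt$. Define
\[
f'=fR,\qquad g'=Lg,\qquad h'=hR=Lh,\qquad t'=ftg'=f'tg .
\]
These maps are the unique solutions of the equations in Theorem \ref{thm:PL}. In particular
\begin{equation}\label{eq:shape}
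f'=f+(f't)h,\qquad g'=g+h(tg')=g+h'tg,\qquad h'=Lh=hR,
\end{equation}
from which we read off
\begin{equation}\label{eq:side}
f'h=h'h=h'g=0,\quad f'g=1,\qquad\quad hg'=hh'=fh'=0,\quad fg'=1.
\end{equation}
Since $R$ and $L$ are invertible, $\phi h=0$ is equivalent to $\phi h'=0$, and $h\psi=0$ is equivalent to $h'\psi=0$.

\begin{lemma}\label{lem:key}
Let $\phi$ be a map out of $A$ and $\psi$ a map into $A$.
\begin{enumerate}
\item[(a)] If $\phi h=0$, then $\phi=\phi g\,f'-\phi D\,h'$.
\item[(b)] If $h\psi=0$, then $\psi=g'\,f\psi-h'\,D\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $1-th=gf-Dh-hd$, so $\phi(1-th)=\phi gf-\phi Dh$. Compose on the right with $R$. Similarly $1-ht=gf-hD-dh$, so $(1-ht)\psi=gf\psi-hD\psi$. Compose on the left with $L$.
\end{proof}

The classical result \cite{Brown,Gugenheim}, under the invertibility hypothesis of \cite{BL}, is a first consequence.

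\begin{theorem}[Basic Perturbation Lemma]\label{thm:BPL}
The map $D'=d+t'$ is a differential on $B$, and $(f',g',h')$ is a contraction of $(A,D)$ onto $(B,D')$.
\end{theorem}

\begin{proof}
By \eqref{eq:shape} and \eqref{eq:side}, the composites $f'h'$, $h'h'$, $h'g'$ vanish, and
\[
f'g'=1,\qquad f'Dg=D',\qquad (1+h'D)g=g'.
\]
Lemma \ref{lem:key}(a) for $\phi=f'$ and $\phi=h'$ gives $f'Dh'=0$ and $(1+h'D)h'=0$. It therefore applies also to $\phi=f'D$ and $\phi=1+h'D$. Since $D^2=0$, it gives
\[
f'D=D'f',\qquad 1+h'D=g'f'-Dh'.
\]
By the second equation, $g'f'$ commutes with $D$. Hence $Dg'=Dg'f'g=g'f'Dg=g'D'$. Finally, $D'D'=D'D'f'g=f'DDg=0$.
\end{proof}

\section{Thick contractions}\label{sec:thick}

The next theorem is the substance of Theorem \ref{thm:PL}. Primed thick maps are defined by applying the formulas of Section \ref{sec:background} at each level.

\begin{theorem}\label{thm:thick}
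Let $(\tf,\tg,\thh)$ be a multiplicative thick contraction of $A$ onto $B$. Let $\tht$ be a derivation of degree $-1$ with $(d+\tht)^2=0$ and $1-\tht\thh$ invertible. Then $\tht'$ is a derivation with $(d+\tht')^2=0$, and $(\tf',\tg',\thh')$ is a multiplicative thick contraction of $(A,d+t_1)$ onto $(B,d+t_1')$.
\end{theorem}

\begin{proof}
Fix $p,q\geq0$. In this proof $F,G,H,T$ denote level $p+q$ of $\tf,\tg,\thh,\tht$, and $u\ot v$ stands for $u_p\ot v_q$. Put $D=d+T$. We shall apply Lemma \ref{lem:key} to the contraction $(F,G,H)$ and the perturbation $T$.

\emph{Step 1: the hypotheses of the lemma.} We claim that
\begin{equation}\label{eq:vanish}
(u\ot v)H=0\ \text{ for } u,v\in\{f',h'\},\qquad
H(u\ot v)=0\ \text{ for } u,v\in\{g',h'\}.
\end{equation}
By \eqref{eq:shape}, each of $f',h'$ is a sum of maps of the form $\alpha f$ or $\alpha h$, and each of $g',h'$ is a sum of maps of the form $g\alpha$ or $h\alpha$. So it suffices to prove \eqref{eq:vanish} without the primes.

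For $u\in\{f,h\}$, compose the identity $(h\ot1-1\ot h)H=h\ot h$ on the left with $u\ot1$ or with $1\ot u$. Since $uh=0$, what remains is $(u\ot h)H=0$ or $(h\ot u)H=0$. Also $(f\ot f)H=FH=0$. For $u\in\{g,h\}$, compose $H(h\ot1-1\ot h)=-h\ot h$ on the right with $u\ot1$ or with $1\ot u$. Since $hu=0$, this leaves $H(u\ot h)=0$ or $H(h\ot u)=0$. Also $H(g\ot g)=HG=0$. This proves \eqref{eq:vanish}, which then holds with $H'$ in place of $H$ as well.

\emph{Step 2: $\tf'$ and $\tg'$ are morphisms.} Because $\tht$ is a derivation, $D$ is the differential of the tensor product $(A^{\ot p},d+t_p)\ot(A^{\ot q},d+t_q)$. Let $\delta$ be the differential of $(B^{\ot p},d+t_p')\ot(B^{\ot q},d+t_q')$. By Theorem \ref{thm:BPL} at levels $p$ and $q$, the maps $f'\ot f'$ and $g'\ot g'$ are chain maps between these two complexes. Lemma \ref{lem:key}, with \eqref{eq:side} and \eqref{eq:vanish}, gives
\begin{align*}
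f'\ot f'&=(f'g\ot f'g)F'-\delta(f'\ot f')H'=F',\\
g'\ot g'&=G'(fg'\ot fg')-H'(g'\ot g')\delta=G'.
\end{align*}

\emph{Step 3: $\thh'$ is a pseudo-derivation.} Let $\phi=h'\ot h'$. By Theorem \ref{thm:BPL} and the Leibniz rule,
\[
D\phi-\phi D=(h'\ot1-1\ot h')+g'f'\ot h'-h'\ot g'f'.
\]
By \eqref{eq:vanish}, the last two terms and $\phi$ itself are annihilated by $H'$ on either side. By \eqref{eq:side}, $\phi G=0$ and $F\phi=0$. The two halves of Lemma \ref{lem:key} therefore give
\begin{align*}
\phi&=-\phi DH'=(D\phi-\phi D)H'=(h'\ot1-1\ot h')H',\\
\phi&=-H'D\phi=-H'(D\phi-\phi D)=-H'(h'\ot1-1\ot h').
\end{align*}
These are the identities \eqref{eq:pd}.

\emph{Step 4: $\tht'$ is a derivation.} By Step 2 and $f'g=1$,
\[
T'=F'TG=(f'\ot f')(t\ot1+1\ot t)(g\ot g)=t'\ot1+1\ot t'.
\]
Thus $d+t_n$ and $d+t'_n$ are the differentials of the $n$th tensor powers of $(A,d+t_1)$ and $(B,d+t_1')$. The remaining assertions are Theorem \ref{thm:BPL} at each level.
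\end{proof}

\section{Symmetric tensor trick}\label{sec:trick}

We treat both homotopies of Theorem \ref{thm:TT}(1) at once. The point is that each $h_{p+q}$ is, on every summand of a natural decomposition, an affine combination of $h_p\ot1$ and $1\ot h_q$. Formula \eqref{eq:hS} below for $h_n^\Sigma$ is the familiar normalization from the algebraic Poincar\'e lemma.

\begin{proof}[Proof of Theorem \ref{thm:TT}(1)]
Let $K=\ker f$. Then $A=gB\oplus K$ as a complex, $gf$ is the projection onto $gB$, and $h$ vanishes on $gB$ and takes values in $K$. For $S\subseteq\{1,\dots,n\}$, let $A_S\subseteq A^{\ot n}$ be the summand with $K$ in the positions belonging to $S$ and $gB$ in the others. Let $h^{(i)}$ be $h$ acting on the $i$th factor. The operators $h^{(i)}$ preserve each $A_S$, anticommute, and square to zero. Moreover $f_nh^{(i)}=0$ and $h^{(i)}g_n=0$, and $\partial(h^{(i)})=-1$ on $A_S$ when $i\in S$.

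Both homotopies vanish on $A_\emptyset$. On $A_S$ with $S\neq\emptyset$ they are
\begin{equation}\label{eq:hS}
h_n=h^{(\max S)},\qquad h_n^\Sigma=\frac1{|S|}\sum_{i\in S}h^{(i)}.
\end{equation}
The first formula holds because only one term in the definition of $h_n$ survives on $A_S$. For the second, note that $\sigma^{-1}h_n\sigma$ acts on $A_S$ as $h^{(i)}$, where $i$ is the element of $S$ that $\sigma$ moves furthest to the right. Each $i\in S$ occurs for equally many $\sigma$.

In either case the homotopy is a linear combination of the $h^{(i)}$, $i\in S$, with coefficients summing to $1$. So it squares to zero, and its composites with $f_n$ and $g_n$ vanish. Its differential is $-1$ on $A_S$ for $S\neq\emptyset$ and $0$ on $A_\emptyset$, that is, $g_nf_n-1$. We thus have a thick contraction.

Now write $\thh$ for either homotopy, and put $a=h_p\ot1$ and $b=1\ot h_q$. By \eqref{eq:hS}, on a summand $A_S\ot A_{S'}$ of $A^{\ot p}\ot A^{\ot q}$ we have
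\[
h_{p+q}=\lambda a+(1-\lambda)b
\]
for a scalar $\lambda$. Namely, $\lambda=1$ if $S'=\emptyset$; otherwise $\lambda=0$ for the first homotopy and $\lambda=|S|/(|S|+|S'|)$ for the second. Since $a^2=b^2=0$ and $ab=-ba=h_p\ot h_q$, we have
\[
(a-b)a=(a-b)b=ab,\qquad a(a-b)=b(a-b)=-ab .
\]
This gives \eqref{eq:pd} for every value of $\lambda$. Finally, $h_n^\Sigma$ is equivariant because it is an average over $\Sigma_n$.
\end{proof}

\section{Perturbation lemma and tensor trick for operads and cooperads}\label{sec:operads}

\begin{proof}[Proof of Theorem \ref{thm:PL}]
For any symmetric sequence $\Sq$, the assignment $\tx\mapsto\Sq[\tx]$ preserves sums, composites and identities. Hence thick maps of $\Op$-algebras, or of $\Co$-coalgebras, are closed under sums, composites, and inverses when these exist. The maps $\tf',\tg',\thh',\tht'$ arise from $\tf,\tg,\thh,\tht$ by these operations, so they are compatible with the structure maps.

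Theorem \ref{thm:thick} supplies everything else except that the perturbed complexes are again algebras or coalgebras. Since $\tht$ is a derivation, the differential of $\Op[(A,d+t_1)]$ is $d+\Op[\tht]$. The equation $t_1\gamma=\gamma\,\Op[\tht]$ therefore says that $\gamma$ is still a chain map. The same reasoning applies to $\tht'$, and to $\Delta$ in place of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TT}(2)]
Let $\Sq$ be $\Op$ or $\Co$. Reordering tensor factors gives
\[
\Sq[A]^{\ot n}\cong\bigoplus_{r_1,\dots,r_n}\bigl(\Sq(r_1)\ot\dots\ot\Sq(r_n)\bigr)\ot_{\Sigma_{r_1}\times\dots\times\Sigma_{r_n}}A^{\ot(r_1+\dots+r_n)}.
\]
For a symmetric thick map $\tx$, let $\Sq_n[\tx]$ act on this summand as $1\ot x_{r_1+\dots+r_n}$. These maps form a thick map $\Sq_\bullet[\tx]$ with first level $\Sq[\tx]$. It is symmetric because $\tx$ commutes with block permutations. The construction preserves sums, composites, identities and $\partial$, so it preserves thick contractions.

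Consider the summand indexed by $r_1,\dots,r_{p+q}$, and put $i=r_1+\dots+r_p$ and $j=r_{p+1}+\dots+r_{p+q}$. On it, $\Sq_p[\tx]\ot\Sq_q[\ty]$ acts as $1\ot(x_i\ot y_j)$ and $\Sq_{p+q}[\tx]$ acts as $1\ot x_{i+j}$. Hence the construction also preserves morphisms and pseudo-derivations.

Finally, the isomorphism $\Sq[\Sq[A]]\cong(\Sq\circ\Sq)[A]$ identifies $\Sq[\Sq_\bullet[\tx]]$ with $(\Sq\circ\Sq)[\tx]$, which acts only on the tensor powers of $A$. The structure maps of $\Op[A]$ and $\Co[A]$ are induced by $\Op\circ\Op\to\Op$ and $\Co\to\Co\circ\Co$, which have degree zero and act only on the other factor. They therefore commute with $\Sq_\bullet[\tx]$, and $(\Sq_\bullet[\tf],\Sq_\bullet[\tg],\Sq_\bullet[\thh])$ is the required contraction.
\end{proof}

\section{Transferring $\Omega(\Co)$-algebra structures}\label{sec:transfer}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Take the contraction of $\Co$-coalgebras given by Theorem \ref{thm:TT}(2), and the derivation $\tht$ with $t_1=t$. This is a perturbation, because $d+t_n$ is the differential of $(\Co[A],d+t)^{\ot n}$. The map $t_n\Co_n[\thh]$ lowers the total weight on $\Co[A]^{\ot n}$, so it is locally nilpotent and its geometric series inverts $1-t_n\Co_n[\thh]$. Theorem \ref{thm:PL} now applies, and its first level consists of the stated maps. Since $F,G,H$ preserve weight and $t$ lowers it, $t'$ lowers weight and $F',G',H'$ restrict to $f,g,h$ in weight one.
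\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expanded}]
Let $\boldsymbol\epsilon$ be the thick map with levels $\epsilon^{\ot n}$. The counit axiom says $\Co[\boldsymbol\epsilon]\Delta=1$, so every thick map of $\Co$-coalgebras $\tx\colon\Co[A]\to\Co[B]$ satisfies $x_1=\Co[\boldsymbol\epsilon\tx]\Delta$. Apply this to the morphism with first level $G'$ and to the derivation $\tht$. By \eqref{eq:coproduct},
\begin{align}
G'(\nu\ot b)&=\nu\ot g^{\ot n}b+1\ot g^\nu b+\sum_q\nu^q\ot(g^{\nu^q_1}\ot\dots\ot g^{\nu^q_{r_q}})\sigma_qb,\label{eq:G}\\
t(\nu\ot a)&=1\ot t^\nu a+\sum_i(-1)^{|\nu_i'|}\nu_i'\ot(1^{\ot(e_i-1)}\ot t^{\nu_i''}\ot1\ot\dots\ot1)\tau_ia.\label{eq:t}
\end{align}
Only these terms survive in \eqref{eq:t}, because $t$ vanishes in weight one and $\epsilon$ vanishes in all other weights.

By \eqref{eq:G}, $(tG')^\nu=P^\nu$. We have $\epsilon F=f\epsilon$, $\epsilon G=g\epsilon$ and $\epsilon H=h\epsilon$, and these maps vanish in weight $n\geq2$. So $t'=FtG'$ and $G'=G+HtG'$ give the formulas for $(t')^\nu$ and $g^\nu$.

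Next, $F'=F+F'tH$ and $H(\nu\ot a)=(-1)^{|\nu|}\nu\ot h_na$ give $f^\nu=(-1)^{|\nu|}(F't)^\nu h_n$. Substituting \eqref{eq:t} and using $|\nu|=|\nu_i'|+|\nu_i''|$ yields the formula for $f^\nu$. The equation $H'=H+H'tH$ yields the formula for $h^\nu$ in the same way.

The recursions for $g^\nu$ and $(t')^\nu$ involve $\thh$ only through $h$. These components determine $G'$ and $t'$, by \eqref{eq:G} and by \eqref{eq:t} for $t'$. Hence $G'$ and $t'$ do not depend on $\thh$. The next section shows that $F'$ and $H'$ can.
\end{proof}

\section{Example: dependence on the pseudo-derivation}\label{sec:example}

Let $\kk\neq0$. Let $\Co$ be the connected non-symmetric cooperad with $\Co(2)=\kk\nu$, $|\nu|=1$, and $\Co(n)=0$ for $n>2$. An $\Omega(\Co)$-algebra structure on $A$ is then just a chain map $t^\nu\colon A\ot A\to A$. Let $A$ be free on $y,x,z$ in degrees $0,1,2$, with $dx=y$ and $dz=0$. Contract it onto $B=\kk z$ by $hy=-x$ and $hx=hz=0$. Put $t^\nu(x\ot x)=z$, and let $t^\nu$ vanish on the other basis tensors.

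The extension acting on $A_S$ as $h^{(\max S)}$ is admissible by Section \ref{sec:trick}. The same proof, with left and right exchanged, shows that the one acting as $h^{(\min S)}$ is admissible too. The element
\[
f^\nu(y\ot x)=-ft^\nu h_2(y\ot x)
\]
equals $0$ for the first extension and $z$ for the second. So the two maps $F'$ differ. The two maps $H'$ differ already in their weight preserving parts, which are $\Co[\thh]$.

\begin{thebibliography}{99}

\bibitem{Bandiera} R.~Bandiera, \emph{Cumulants, Koszul brackets and homological perturbation theory for commutative $BV_\infty$ and $IBL_\infty$ algebras}, arXiv:2012.14812.

\bibitem{BL} D.~W.~Barnes and L.~A.~Lambe, \emph{A fixed point approach to homological perturbation theory}, Proc. Amer. Math. Soc. \textbf{112} (1991), 881--892.

\bibitem{Berglund} A.~Berglund, \emph{Homological perturbation theory for algebras over operads}, Algebr. Geom. Topol. \textbf{14} (2014), 2511--2548; arXiv:0909.3485.

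\bibitem{Brown} R.~Brown, \emph{The twisted Eilenberg--Zilber theorem}, Simposio di Topologia (Messina, 1964), Edizioni Oderisi, Gubbio, 1965, 33--37.

\bibitem{CL} J.~Chuang and A.~Lazarev, \emph{On the perturbation algebra}, arXiv:1703.05296.

\bibitem{Getzler} E.~Getzler, \emph{Higher holonomy for curved $L_\infty$-algebras 1: simplicial methods}, arXiv:2408.11157.

\bibitem{GJ} E.~Getzler and J.~D.~S.~Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem{Gugenheim} V.~K.~A.~M.~Gugenheim, \emph{On the chain-complex of a fibration}, Illinois J. Math. \textbf{16} (1972), 398--414.

\bibitem{GLS} V.~K.~A.~M.~Gugenheim, L.~A.~Lambe and J.~D.~Stasheff, \emph{Perturbation theory in differential homological algebra II}, Illinois J. Math. \textbf{35} (1991), 357--373.

\bibitem{Huebschmann} J.~Huebschmann, \emph{The sh-Lie algebra perturbation lemma}, arXiv:0710.2070.

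\bibitem{HK} J.~Huebschmann and T.~Kadeishvili, \emph{Small models for chain algebras}, Math. Z. \textbf{207} (1991), 245--280.

\bibitem{Jiang} S.~Jiang, \emph{Homotopy theory for curved $L_\infty$ spaces}, arXiv:2606.23965.

\bibitem{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem{Manetti} M.~Manetti, \emph{A relative version of the ordinary perturbation lemma}, arXiv:1002.0683.

\bibitem{Real} P.~Real, \emph{Homological perturbation theory and associativity}, Homology Homotopy Appl. \textbf{2} (2000), 51--88.

\end{thebibliography}

\end{document}
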